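\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{ax}{Axiom}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\emp}{\varnothing}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sm}{\setminus}
\newcommand{\noi}{\noindent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{A characterization of scale covariant and independent\\ bargaining solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noi
We determine all solutions of the convex $n$-person bargaining problem that satisfy two of Nash's axioms: scale covariance and independence of irrelevant alternatives. Symmetry, efficiency, continuity, consistency and single-valuedness are not assumed. Every such solution maximizes weighted Nash products in rounds. The weights of a round may depend on the earlier weights and on the set of players who can still gain, subject to one heredity condition, and the representation is unique. With at most three players, the Pareto optimal solutions are the known weighted hierarchies. With four or more players there are many others, and some reveal cyclic preferences. We identify exactly which single-valued solutions maximize an ordering. These are also the ones that extend to nonconvex problems.
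\end{abstract}

\noi{\bf Keywords:} Nash bargaining; independence of irrelevant alternatives; scale covariance; lexicographic maximization; revealed preference

\section{Introduction}

Consider a group of players who must agree on a point of a convex set of utility vectors, and who each get zero if they fail. Nash (1950) singled out the point that maximizes the product of utilities. He used four axioms: efficiency, symmetry, covariance under changes of utility scale, and independence of irrelevant alternatives (IIA). Players often differ in bargaining power, so it is natural to ask what is left without symmetry.

If every player must gain from bargaining, the answer is the family of weighted Nash solutions (Harsanyi and Selten 1972, Kalai 1977a, Roth 1979). Without that requirement some weights may be zero, and ties have to be broken. The two-person case was settled by de Koster et al.\ (1983), who found two lexicographic dictatorships in addition to the weighted Nash solutions. Peters et al.\ (1983) treated two-person solutions that are only weakly efficient or are multi-valued.

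For $n$ players, Peters (1992, Chapter 2) characterized the solutions given by {\it weighted hierarchies}. Here the players are divided into ranked classes, and the classes maximize weighted Nash products one after another. His characterization needs an additional consistency axiom. Peters and Vermeulen (2012) characterized the weakly efficient, covariant and independent $n$-person solutions on domains of finite and of nonconvex problems, and Qin et al.\ (2023) described single-valued solutions on a family of domains that allow nonconvexity. To our knowledge, the corresponding problem on the classical convex domain has remained open for $n\geq3$. This paper solves it, and does so without any efficiency axiom.

\subsection{The role of convexity}

IIA is a weaker requirement on a smaller domain. When unions of problems are admissible, it excludes cycles of revealed preference. The union of two convex problems is usually not convex, and Peters and Wakker (1991) showed that on the convex domain IIA can coexist with cycles when there are more than two players.

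One might expect scale covariance to remove such cycles. It does so for three players, but not for four. Once some players have been served, the others face a residual problem in which a few of them may have nothing to gain. Covariance gives no link between residual problems with different sets of potential gainers, and IIA gives only a weak one. Identifying this link is what completes the characterization.

\subsection{The results}

We first study one round of bargaining. The outcome of a solution on the unit simplex is an {\it instruction} that applies to all problems. The instruction either fixes the utilities of some players by maximizing a weighted Nash product, or ends the bargaining with a choice that depends only on which utilities are positive (Theorem \ref{one}). In the first case the remaining players face a residual problem, which is again solved in a covariant and independent way (Lemma \ref{reduce}).

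Repeating this step gives a {\it scheme} of instructions. Our main result is that covariant and independent solutions correspond one-to-one to {\it hereditary} schemes (Theorem \ref{main}). In such a scheme, an instruction to maximize a product stays in force when players outside that product lose the possibility of gaining. The single-valued, weakly efficient, efficient and continuous solutions can be read off from the scheme (Corollary \ref{props}).

Finally, a single-valued solution satisfies the strong axiom of revealed preference if and only if certain finite directed graphs defined by its scheme are acyclic (Theorem \ref{rat}). The other solutions have no independent extension to nonconvex problems. They therefore cannot be obtained by restricting solutions from the nonconvex theory.

Two ideas in the proofs are classical. Comparing a problem with a rescaled simplex goes back to Nash (1950), and serving classes of players in turn is the idea behind the weighted hierarchies of Peters (1992). Our arguments do not rely on any earlier characterization.

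Section \ref{frame} sets up the model. Section \ref{first} treats one round and Section \ref{several} contains the main result. Section \ref{disc} discusses the axioms. Supporting proofs are in the Appendix.

\section{The analytical framework}\label{frame}

Let $N=\{1,\ldots,n\}$ be the set of players. The disagreement point is normalized to $0$. For $x\in\R^N_+$ let $\supp x=\{i\mid x_i>0\}$. For $A\subseteq N$, let $x_A$ be the vector that agrees with $x$ on $A$ and is zero elsewhere. The $i$-th unit vector is $e_i$. For $c\in\R^N_{++}$ we write $cx=(c_ix_i)_{i\in N}$ and $cS=\{cx\mid x\in S\}$.

A {\it problem} is a nonempty, compact and convex set $S\subseteq\R^N_+$ that is {\it comprehensive}: if $x\in S$ and $0\leq y\leq x$, then $y\in S$. Its {\it support} $\supp S$ is the union of the supports of its points, that is, the set of players who can gain. A problem is {\it regular} if its support is $N$. For $B\subseteq N$, the unit simplex
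$$\Delta^B=\Big\{x\in\R^N_+\ \Big|\ \supp x\subseteq B,\ \sum_i x_i\leq1\Big\}$$
is a problem with support $B$.

The classical domain consists of the regular problems. Residual problems need not be regular, so we allow other domains as well. Call a nonempty family $\cC$ of subsets of $N$ {\it admissible} if $\cC=\{N\}$ or $\cC$ is closed under taking subsets. In both cases $\cC$ is closed under intersections. Let $\cB(\cC)$ be the set of problems whose support belongs to $\cC$.

A {\it solution on} $\cB(\cC)$ assigns a nonempty set $\varphi(S)\subseteq S$ to each $S\in\cB(\cC)$. When no domain is mentioned, it is the set of regular problems.

\begin{ax}[Scale covariance]\label{cov}
$\varphi(cS)=c\varphi(S)$ for all $S\in\cB(\cC)$ and $c\in\R^N_{++}$.
\end{ax}

\begin{ax}[IIA]\label{iia}
If $S,T\in\cB(\cC)$, $T\subseteq S$ and $\varphi(S)\cap T\neq\emp$, then $\varphi(T)=\varphi(S)\cap T$.
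\end{ax}

Axiom \ref{iia} is the choice axiom of Arrow (1959). For single-valued solutions it is Nash's axiom.

\subsection{Some useful concepts}

\subsubsection{Nash points and residual problems}

A {\it weight vector} is a vector $w\in\R^N_+$ with $\sum_iw_i=1$. Let $A=\supp w$ and $\Pi^w(x)=\prod_{i\in A}x_i^{w_i}$. Let $S$ be a problem with $A\subseteq\supp S$. The function $\log\Pi^w$ is strictly concave in the coordinates of $A$. So all maximizers of $\Pi^w$ on $S$ have the same coordinates in $A$, and these coordinates are positive.

\begin{defn}
The {\it Nash point} $a^w(S)$ is the unique maximizer of $\Pi^w$ on $S$ that is zero outside $A$. The {\it residual problem} is
$$r^w(S)=\{y\in\R^N_+\mid y_A=0,\ a^w(S)+y\in S\}.$$
\end{defn}

The set $r^w(S)$ is a problem with support contained in $\supp S\sm A$. The set of all maximizers of $\Pi^w$ on $S$ is $a^w(S)+r^w(S)$.

\subsubsection{Lifts}

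Any problem of the remaining players can arise as a residual problem.

\begin{defn}
Let $w$ be a weight vector with support $A\subseteq B$, and let $R$ be a problem with $\supp R\subseteq B\sm A$. The {\it lift} of $R$ is
$$L(w,B,R)=\conv\big((\Delta^A+R)\cup\Delta^{B\sm A}\big).$$
\end{defn}

\begin{lem}\label{basic}
{\it Let $S,T$ be problems and $w$ a weight vector with $\supp w\subseteq\supp S$.
\begin{enumerate}[\rm(i)]
\item Every subset of $\supp S$ is the support of some point of $S$. The set $S\cap T$ is a problem with support $\supp S\cap\supp T$.
\item $a^w(cS)=ca^w(S)$ and $r^w(cS)=cr^w(S)$ for all $c\in\R^N_{++}$. If $a^w(S)\in T\subseteq S$, then $a^w(T)=a^w(S)$ and $r^w(T)\subseteq r^w(S)$.
\item If $\supp w\subseteq B$, then $a^w(\Delta^B)=w$ and $r^w(\Delta^B)=\{0\}$.
\item The lift $L(w,B,R)$ is a problem with support $B$, Nash point $w$ and residual problem $R$. It is increasing in $R$ with respect to inclusion.
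\end{enumerate}}
\end{lem}
\noi{\bf Proof} See the Appendix. \qed

\subsubsection{Instructions}

\begin{defn}
An {\it instruction} for $B\subseteq N$ is either a weight vector with support contained in $B$, or a nonempty family $\cF$ of subsets of $B$.
\end{defn}

A weight vector tells the players to maximize the corresponding product. A family $\cF$ tells them to accept every feasible point whose support lies in $\cF$. In particular, the family $\{\emp\}$ tells them to stop with no further gains. It is the only instruction for $B=\emp$.

\section{One round of bargaining}\label{first}

\begin{thm}\label{one}
{\it Let $\cC$ be admissible, let $\varphi$ be a solution on $\cB(\cC)$ satisfying Axioms $\ref{cov}$ and $\ref{iia}$, and let $B\in\cC$. Exactly one of the following holds.
\begin{enumerate}[\rm(a)]
\item There is a nonempty family $\cF$ of subsets of $B$ such that $\varphi(S)=\{x\in S\mid\supp x\in\cF\}$ for every problem $S$ with support $B$.
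\item There is a weight vector $w$ with $\supp w\subseteq B$ such that $\varphi(S)\subseteq a^w(S)+r^w(S)$ for every problem $S$ with support $B$.
\end{enumerate}
The family $\cF$, or the vector $w$, is determined by $\varphi(\Delta^B)$.}
\end{thm}

\noi{\bf Proof} Write $\Delta=\Delta^B$ and $W=\varphi(\Delta)$.

{\it Case 1: some $z\in W$ has $\sum_iz_i<1$.} Choose $\lambda$ with $\sum_iz_i<\lambda<1$. For $c\in[\lambda,1]^N$ we have $z\in c\Delta\subseteq\Delta$, so the two axioms give
$$cW=\varphi(c\Delta)=W\cap c\Delta.$$
Thus, for every $x\in\Delta$,
\begin{equation}\label{inv}
x\in W\iff cx\in W.
\end{equation}
Every $c\in(0,1]^N$ is a power of a vector in $[\lambda,1]^N$. So (\ref{inv}) holds for all $c\in(0,1]^N$.

If $x,y\in\Delta$ have the same support, their coordinatewise minimum equals both $cx$ and $c'y$ for some $c,c'\in(0,1]^N$. Hence $x\in W$ if and only if $y\in W$. This shows that $W=\{x\in\Delta\mid\supp x\in\cF\}$ for a nonempty family $\cF$ of subsets of $B$.

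Now let $S$ have support $B$, and take $\mu$ so large that $S\subseteq\mu\Delta$. By Lemma \ref{basic}(i), $\varphi(\mu\Delta)=\mu W$ meets $S$. Axiom \ref{iia} gives $\varphi(S)=\mu W\cap S$, which is (a).

{\it Case 2: every $z\in W$ has $\sum_iz_i=1$.} Fix $w\in W$ and let $A=\supp w$. Let $S$ have support $B$, put $a=a^w(S)$ and take $z\in\varphi(S)$. We show that $z_A=a$.

Suppose not, and let $q=(a+z_A)/2$. Then $q\in S$, $\supp q=A$ and $q\neq a$. So $\Pi^w(a)>\Pi^w(q)$, and concavity of $\log\Pi^w$ gives
$$0<\log\Pi^w(a)-\log\Pi^w(q)\leq\sum_{i\in A}w_i\,\frac{a_i-q_i}{q_i}=1-\sum_{i\in A}\frac{w_iz_i}{q_i}.$$
Put $c_i=q_i/w_i$ for $i\in A$. By the last inequality, we can choose the other coordinates of $c$ so large that
\begin{equation}\label{inside}
\sum_{i\in B}z_i/c_i<1.
\end{equation}
The problem $T=S\cap c\Delta$ has support $B$ and contains both $z$ and $q$. Since $z\in\varphi(S)$, Axiom \ref{iia} gives $z\in\varphi(T)$. Since $q=cw\in cW=\varphi(c\Delta)$, it also gives $\varphi(T)\subseteq cW$. So $z\in cW$, which means $\sum_iz_i/c_i=1$. This contradicts (\ref{inside}) and proves (b).

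Under (b), Lemma \ref{basic}(iii) gives $W=\{w\}$. Under (a), $W$ contains a point whose coordinates sum to less than one, and $\cF$ is the set of supports of points of $W$. So the two cases exclude each other, and $W$ determines $w$ or $\cF$. \qed

\vspace{0.2cm}
We call the family or weight vector of Theorem \ref{one} the {\it instruction of $\varphi$ at $B$}. For a weight vector $w$ that occurs as an instruction of $\varphi$, let
$$\cC^w=\{C\mid C\subseteq B\sm\supp w\mbox{ for some }B\in\cC\mbox{ at which the instruction is }w\}.$$
This family is admissible. The next lemma says that, once $w$ has been used, the rest of the choice depends on the residual problem alone.

\begin{lem}\label{reduce}
{\it In this situation there is a solution $\psi$ on $\cB(\cC^w)$, satisfying Axioms $\ref{cov}$ and $\ref{iia}$, such that
$$\varphi(S)=a^w(S)+\psi(r^w(S))$$
for every $S\in\cB(\cC)$ for which the instruction at $\supp S$ is $w$.}
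\end{lem}
\noi{\bf Proof} See the Appendix. \qed

\section{Bargaining in several rounds}\label{several}

\subsection{Hereditary schemes}

A {\it history} $h$ is a finite sequence of weight vectors. The empty history is $\emp$, and $hw$ is $h$ followed by $w$.

\begin{defn}
A {\it scheme} assigns an instruction $I(h,B)$ for $B$ to each of its {\it positions} $(h,B)$. The positions are generated as follows. The pair $(\emp,N)$ is a position. If $(h,B)$ is a position and $I(h,B)$ is a weight vector $w$, then $(hw,C)$ is a position for every $C\subseteq B\sm\supp w$.
\end{defn}

From now on we consider only histories that occur in some position. Let $\cC_h$ be the family of sets $B$ such that $(h,B)$ is a position. Each $\cC_h$ is admissible. The weight vectors of a history have disjoint supports, so a history has length at most $n$, and a scheme has finitely many positions.

A scheme defines a solution $\varphi_h$ on $\cB(\cC_h)$ for each history $h$, by backward recursion:
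\begin{equation}\label{rec}
\varphi_h(S)=\begin{cases}
a^w(S)+\varphi_{hw}(r^w(S))&\mbox{if }I(h,\supp S)\mbox{ is a weight vector }w,\\
\{x\in S\mid\supp x\in\cF\}&\mbox{if }I(h,\supp S)\mbox{ is a family }\cF.
\end{cases}
\end{equation}
The solution {\it generated} by the scheme is $\varphi_\emp$. In words, each round looks at who can still gain and carries out the instruction for that set of players.

\begin{defn}\label{her}
A scheme is {\it hereditary} if the following hold for every $h$ and all $B'\subseteq B$ in $\cC_h$.
\begin{enumerate}[(H1)]
\item If $I(h,B)$ is a weight vector $w$ and $\supp w\subseteq B'$, then $I(h,B')=w$.
\item If $I(h,B)$ is a family $\cF$ and some member of $\cF$ is contained in $B'$, then $I(h,B')=\{F\in\cF\mid F\subseteq B'\}$.
\end{enumerate}
\end{defn}

This is a finite combinatorial condition. It resembles the independence of outcast variants in abstract choice theory (Aizerman and Malishevski 1981), applied here to sets of players.

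\subsection{The main result}

\begin{thm}\label{main}
{\it For any $n\geq1$ and any solution $\varphi$ on the regular problems, the following statements are equivalent.
\begin{enumerate}
\item[\rm(S1)] $\varphi$ satisfies Axiom $\ref{cov}$ and Axiom $\ref{iia}$.
\item[\rm(S2)] $\varphi$ is generated by a hereditary scheme.
\end{enumerate}
Moreover, different schemes generate different solutions.}
\end{thm}

\noi{\bf Proof} (S2)$\Rightarrow$(S1): We show by backward induction on the length of $h$ that $\varphi_h$ satisfies both axioms. Rescaling preserves supports, so Axiom \ref{cov} follows from (\ref{rec}) and Lemma \ref{basic}(ii). For Axiom \ref{iia}, let $T\subseteq S$ be in $\cB(\cC_h)$ with $\varphi_h(S)\cap T\neq\emp$.

Suppose $I(h,\supp S)$ is a family $\cF$. Some member of $\cF$ is the support of a point of $T$. By (H2),
$$\varphi_h(T)=\{x\in T\mid\supp x\in\cF\}=\varphi_h(S)\cap T.$$

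Suppose instead that $I(h,\supp S)$ is a weight vector $w$, and let $a=a^w(S)$. Since $T$ is comprehensive and meets $\varphi_h(S)$, it contains $a$. So $\supp w\subseteq\supp T$, and (H1) gives $I(h,\supp T)=w$. By Lemma \ref{basic}(ii), $a^w(T)=a$ and $r^w(T)\subseteq r^w(S)$. Therefore
$$\varphi_h(S)\cap T=a+\big(\varphi_{hw}(r^w(S))\cap r^w(T)\big).$$
The intersection on the right is nonempty, so by induction it equals $\varphi_{hw}(r^w(T))$. Hence $\varphi_h(S)\cap T=\varphi_h(T)$.

(S1)$\Rightarrow$(S2): We construct a scheme together with solutions $\varphi^h$ on $\cB(\cC_h)$ that satisfy both axioms. Start with $\varphi^\emp=\varphi$. Given $\varphi^h$, let $I(h,B)$ be its instruction at $B$, for each $B\in\cC_h$. For each weight vector $w$ among these instructions, let $\varphi^{hw}$ be the solution given by Lemma \ref{reduce}. Its domain is $\cB(\cC_{hw})$. By Theorem \ref{one} and Lemma \ref{reduce}, the solutions $\varphi^h$ obey the recursion (\ref{rec}). So the scheme generates $\varphi$.

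To check heredity, let $B'\subseteq B$ be in $\cC_h$. Under the hypothesis of either (H1) or (H2), the set $\varphi^h(\Delta^B)$ meets $\Delta^{B'}$. Axiom \ref{iia} gives
$$\varphi^h(\Delta^{B'})=\varphi^h(\Delta^B)\cap\Delta^{B'}.$$
Since the left side determines $I(h,B')$, this is the conclusion of (H1) or (H2).

{\it Uniqueness}: In any scheme, $\varphi_h(\Delta^B)$ determines $I(h,B)$, just as in the last paragraph of the proof of Theorem \ref{one}. If $I(h,B)=w$ and $\supp R\subseteq B\sm\supp w$, then Lemma \ref{basic}(iv) gives
\begin{equation}\label{lift}
\varphi_h(L(w,B,R))=w+\varphi_{hw}(R).
\end{equation}
So $\varphi_h$ determines all instructions at $h$ and all the solutions $\varphi_{hw}$. By induction, $\varphi_\emp$ determines the scheme. \qed

\vspace{0.2cm}
Equation (\ref{lift}) has a further consequence that we use below. Let $p_h$ be the sum of the weight vectors in $h$. Lifting once for each of them, from the last to the first, shows that for every $R\in\cB(\cC_h)$ there is a regular problem $S$ with
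\begin{equation}\label{embed}
p_h+R\subseteq S\qquad\mbox{and}\qquad\varphi_\emp(S)=p_h+\varphi_h(R).
\end{equation}

\section{Discussion on the axioms}\label{disc}

\subsection{Efficiency and continuity}

A solution is {\it Pareto optimal} if there are no $S$, $x\in\varphi(S)$ and $y\in S$ with $y\geq x$ and $y\neq x$. It is {\it weakly Pareto optimal} if there are none with $y_i>x_i$ for all $i$. Continuity refers to the Hausdorff metric.

\begin{cor}\label{props}
{\it Let $\varphi$ be generated by a hereditary scheme.
\begin{enumerate}[\rm(i)]
\item $\varphi$ is single-valued if and only if every instruction is a weight vector or $\{\emp\}$.
\item $\varphi$ is weakly Pareto optimal if and only if $I(\emp,N)$ is a weight vector.
\item $\varphi$ is Pareto optimal if and only if $I(h,B)$ is a weight vector whenever $B\neq\emp$. In that case $\varphi$ is single-valued.
\item A single-valued $\varphi$ is continuous if and only if it always selects $0$, or there is a weight vector $w$ such that it always selects $a^w(S)$.
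\end{enumerate}}
\end{cor}
\noi{\bf Proof} See the Appendix. \qed

\vspace{0.2cm}
Weighted hierarchies are a special case of part (iii). Fix an ordered partition $N_1,\ldots,N_k$ of $N$ and a vector $\beta\in\R^N_{++}$. At a position $(h,B)$ with $B\neq\emp$, take the first class $N_l$ that meets $B$. The instruction is the weight vector proportional to $\beta_{B\cap N_l}$. This scheme is hereditary.

For $n\leq3$ there are no other Pareto optimal solutions satisfying our axioms. Indeed, at most two players remain after the first round, and the instruction for a single player $i$ must be $e_i$. So the scheme is determined by its first instruction and at most one further two-person instruction, and these define a weighted hierarchy. For $n\geq4$ the class is much larger.

\begin{ex}\label{many}{\bf (Weights that depend on who can gain)}
Let the first instruction be $e_1$. For each nonempty $B\subseteq N\sm\{1\}$, let $I(e_1,B)$ be an arbitrary weight vector with support exactly $B$. Condition (H1) imposes nothing. The resulting Pareto optimal solutions are all different, and they form a family with
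$$\sum_{\emp\neq B\subseteq N\sm\{1\}}(|B|-1)=(n-3)2^{n-2}+1$$
free parameters. A weighted hierarchy has at most $n-1$.
\end{ex}

\begin{ex}\label{cycle}{\bf (Cyclic priorities)}
Let $n=4$ and let the first instruction be $e_1$. In the second round use equal weights on $\{2,3,4\}$ if all three of these players can gain, and put
$$I(e_1,\{2,3\})=e_2,\qquad I(e_1,\{3,4\})=e_3,\qquad I(e_1,\{2,4\})=e_4.$$
Whenever only player $i$ can gain, use $e_i$. The scheme is hereditary, so its solution is Pareto optimal, scale covariant and independent.

In the regular problem $L(e_1,N,\Delta^{\{2,3\}})$ the solution selects $(1,1,0,0)$, although $(1,0,1,0)$ is feasible. In $L(e_1,N,\Delta^{\{3,4\}})$ it selects $(1,0,1,0)$ over $(1,0,0,1)$. In $L(e_1,N,\Delta^{\{2,4\}})$ it selects $(1,0,0,1)$ over $(1,1,0,0)$. No ordering explains these three choices.

For $n>4$, let the additional players be served one at a time before player $1$. The same cycle then appears, by (\ref{embed}).
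\end{ex}

\subsection{IIA and revealed preference}

Consider a single-valued solution satisfying both axioms. We write $f(S)$ and $f_h(S)$ for the points selected by $\varphi_\emp$ and $\varphi_h$. We also identify the instruction $\{\emp\}$ with the zero vector. Heredity then becomes the single condition
\begin{equation}\label{single}
\supp I(h,B)\subseteq B'\subseteq B\ \Longrightarrow\ I(h,B')=I(h,B)\qquad(B,B'\in\cC_h).
\end{equation}

The {\it priority graph} at $h$ has the instructions used at $h$ as its vertices. It has an arc $v\to v'$ if $v\neq v'$ and there are $B'\subseteq B$ in $\cC_h$ with $I(h,B)=v$ and $I(h,B')=v'$. By (\ref{single}), no arc leaves the zero vector.

A point $x$ is {\it revealed preferred} to $y\neq x$ if $x=f(S)$ and $y\in S$ for some regular problem $S$. The {\it strong axiom of revealed preference} requires this relation to have no cycle. An {\it ordering} is a complete and transitive relation $\succsim$ on $\R^N_+$. It is {\it scale invariant} if $x\succsim y$ implies $cx\succsim cy$ for all $c\in\R^N_{++}$.

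\begin{thm}\label{rat}
{\it For a single-valued solution $f$ satisfying Axioms $\ref{cov}$ and $\ref{iia}$, the following statements are equivalent.
\begin{enumerate}
\item[\rm(R1)] $f$ satisfies the strong axiom of revealed preference.
\item[\rm(R2)] Every priority graph of its scheme is acyclic.
\item[\rm(R3)] There is a scale invariant ordering for which $f(S)$ is the unique best point of $S$, for every regular problem $S$.
\item[\rm(R4)] $f$ extends to a nonempty-valued correspondence satisfying Axioms $\ref{cov}$ and $\ref{iia}$ on all compact comprehensive subsets of $\R^N_+$ that contain a strictly positive point.
\end{enumerate}
These statements always hold if $n\leq3$. For every $n\geq4$ they fail for some Pareto optimal $f$.}
\end{thm}
\noi{\bf Proof} See the Appendix. \qed

\subsection{Problems that are not comprehensive}

Nash did not assume comprehensiveness. Let $\mathcal{D}$ be the set of compact convex subsets of $\R^N$ that contain $0$ and a strictly positive point. For $S\in\mathcal{D}$ let $S^+$ be the smallest comprehensive subset of $\R^N_+$ containing $S\cap\R^N_+$. This is a regular problem. A single-valued solution $g$ on $\mathcal{D}$ is {\it individually rational} if $g(S)\geq0$ for all $S$.

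\begin{prop}\label{nash}
{\it A single-valued solution $g$ on $\mathcal{D}$ is individually rational, Pareto optimal, scale covariant and independent if and only if $g(S)=f(S^+)$ for all $S$, where $f$ is generated by a hereditary scheme whose instructions are weight vectors whenever $B\neq\emp$.}
\end{prop}
\noi{\bf Proof} See the Appendix. \qed

\vspace{0.2cm}
We do not classify solutions on $\mathcal{D}$ that may give a player less than the disagreement utility.

\subsection{Robustness of the axioms}

Neither axiom can be dropped from Theorem \ref{main} when $n\geq2$. The solution of Kalai and Smorodinsky (1975) is scale covariant and violates IIA. The egalitarian solution (Kalai 1977b) satisfies IIA and is not scale covariant. Heredity cannot be dropped either. Any scheme generates a scale covariant solution, but by the uniqueness part of Theorem \ref{main} a scheme that is not hereditary generates one that violates IIA.

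\section*{Appendix}

\noi{\bf Proof of Lemma \ref{basic}} (i) By convexity, $S$ contains a point $x$ with $\supp x=\supp S$. By comprehensiveness it contains $x_C$ for every $C$. The set $S\cap T$ is clearly a problem. A player $i$ is in the support of a problem exactly when the problem contains $\varepsilon e_i$ for all small $\varepsilon>0$, which gives the support of $S\cap T$.

(ii) We have $\Pi^w(cx)=\Pi^w(c)\Pi^w(x)$, which gives the first statement. If $a^w(S)\in T\subseteq S$, then $a^w(S)$ also maximizes $\Pi^w$ on $T$, which gives the second.

(iii) For $x\in\Delta^B$, the weighted inequality of arithmetic and geometric means gives
$$\Pi^w(x)/\Pi^w(w)\leq\sum_{i\in\supp w}x_i\leq1.$$
So $w$ is the Nash point. Its coordinates already sum to one, so the residual problem is $\{0\}$.

(iv) The sets $\Delta^A+R$ and $\Delta^{B\sm A}$ are problems. A set is comprehensive exactly when it is closed under multiplication by vectors in $[0,1]^N$, and this property passes to convex hulls of unions. So the lift is a problem. Its support is $B$, and it increases with $R$.

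Its projection on the coordinates of $A$ is $\Delta^A$, so its Nash point is $w$. A point $x$ of the lift has the form $\lambda p+(1-\lambda)q$ with $p\in\Delta^A+R$ and $q\in\Delta^{B\sm A}$. Then $\sum_{i\in A}x_i\leq\lambda$. If $x_A=w$, we must have $\lambda=1$ and $x\in w+R$. Conversely, the lift contains $w+R$. \qed

\vspace{0.3cm}\noi{\bf Proof of Lemma \ref{reduce}} Let $A=\supp w$, and call $S\in\cB(\cC)$ a {\it $w$-problem} if the instruction at $\supp S$ is $w$. By Lemma \ref{basic}(iv), each $R\in\cB(\cC^w)$ is the residual problem of some $w$-problem $S$. Define
$$\psi(R)=\varphi(S)-a^w(S).$$
By Theorem \ref{one}(b), this is a nonempty subset of $R$.

We check that it does not depend on $S$. Let $S'$ be another $w$-problem with residual problem $R$. Rescaling the coordinates of $S'$ in $A$ changes neither $r^w(S')$ nor, by Axiom \ref{cov}, the set $\varphi(S')-a^w(S')$. So we may assume that $S$ and $S'$ have the same Nash point $a$. The problem $T=S\cap S'$ belongs to $\cB(\cC)$, because $\cC$ is closed under intersections. It contains $a+R$, and hence both $\varphi(S)$ and $\varphi(S')$. Axiom \ref{iia} gives $\varphi(S)=\varphi(T)=\varphi(S')$.

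If $S$ is a $w$-problem with residual problem $R$, then $cS$ is a $w$-problem with residual problem $cR$. So $\psi$ inherits Axiom \ref{cov}.

For Axiom \ref{iia}, let $R'\subseteq R$ and $\psi(R)\cap R'\neq\emp$. Choose $B\in\cC$ with instruction $w$ and $\supp R\subseteq B\sm A$. Put $L=L(w,B,R)$ and $L'=L(w,B,R')$. These are $w$-problems with $L'\subseteq L$, and
$$\varphi(L)\cap L'=w+(\psi(R)\cap R')\neq\emp.$$
By Axiom \ref{iia} the left side is $\varphi(L')=w+\psi(R')$. Hence $\psi(R')=\psi(R)\cap R'$. \qed

\vspace{0.3cm}\noi{\bf Proof of Corollary \ref{props}} (i) Sufficiency is clear from (\ref{rec}). If $I(h,B)$ is a family with a nonempty member, then $\varphi_h(\Delta^B)$ is infinite. By (\ref{embed}), $\varphi$ is not single-valued.

(ii) A maximizer of $\Pi^w$ in a regular problem cannot be improved for all players. If $I(\emp,N)$ is a family, then $\varphi(\Delta^N)$ contains a point whose coordinates sum to less than one. That point can be improved for all players.

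(iii) Suppose all instructions at nonempty sets are weight vectors. Let $x\in\varphi_h(S)$ and $x\leq y\in S$. If $S=\{0\}$, then $y=x$. Otherwise let $w=I(h,\supp S)$. Then $y$ also maximizes $\Pi^w$, so $x-a^w(S)\leq y-a^w(S)\in r^w(S)$. Backward induction gives $y=x$. Single-valuedness follows from (i).

Conversely, if $I(h,B)$ is a family and $B\neq\emp$, then $\varphi_h(\Delta^B)$ contains a point that is dominated in $\Delta^B$. By (\ref{embed}), $\varphi$ is not Pareto optimal.

(iv) The listed solutions are continuous, $a^w$ by the maximum theorem. Conversely, let $\varphi$ be single-valued and continuous. If the first instruction is $\{\emp\}$, it always selects $0$.

Otherwise the first instruction is a weight vector $w$, with support $A$. Let $S$ be regular and $a=a^w(S)$. The first-order condition at $a$ says that $\ell(x)=\sum_{i\in A}w_ix_i/a_i\leq1$ on $S$. For $0<\varepsilon<1$ consider the regular problem
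$$S_\varepsilon=\conv\big(\{x_A\mid x\in S\}\cup(1-\varepsilon)S\big)\subseteq S.$$
It contains $a$, and all its points with $\ell(x)=1$ are zero outside $A$. So its Nash point is $a$ and its residual problem is $\{0\}$. Thus $\varphi(S_\varepsilon)=\{a\}$. Letting $\varepsilon\to0$ gives $\varphi(S)=\{a\}$. \qed

\vspace{0.3cm}\noi{\bf Proof of Theorem \ref{rat}} (R1)$\Rightarrow$(R2): Suppose the priority graph at $h$ has a cycle $v^1\to\cdots\to v^k\to v^1$, with indices read modulo $k$. No $v^l$ is zero. Let $A_l=\supp v^l$, and let $x^l$ be the vector equal to $1$ on $A_l$ and $0$ elsewhere.

Fix $l$ and let $B'\subseteq B$ be the sets giving the arc $v^l\to v^{l+1}$. We have $A_{l+1}\subseteq B'$, while $A_l\not\subseteq B'$ by (\ref{single}). So $A_l\not\subseteq A_{l+1}$, and hence
$$x^l\neq x^{l+1}\qquad\mbox{and}\qquad\sum_{i\in A_l\cap A_{l+1}}v^l_i<1.$$
Put $c_i=1/v^l_i$ for $i\in A_l$. Choose the other coordinates of $c$ so large that $\sum_{i\in A_{l+1}}1/c_i<1$. The problem $c\Delta^B$ then contains $x^{l+1}$, and $f_h(c\Delta^B)=cv^l=x^l$. By (\ref{embed}), $p_h+x^l$ is revealed preferred to $p_h+x^{l+1}$. This holds for every $l$, contradicting (R1).

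\vspace{0.1cm}
(R2)$\Rightarrow$(R3) and (R4): For each $h\neq\emp$, give the instructions at $h$ distinct ranks $\rho_h$ such that $v\to v'$ implies $\rho_h(v)>\rho_h(v')$. Let $\chi(x)=1$ if $x=0$ and $\chi(x)=0$ otherwise. For $x$ with $\supp x\in\cC_h$, put $v=I(h,\supp x)$ and define by backward recursion
$$U_h(x)=\begin{cases}
\big(\rho_h(0),\chi(x)\big)&\mbox{if }v=0,\\
\big(\rho_h(v),\Pi^v(x),U_{hv}(x_{N\sm\supp v})\big)&\mbox{if }v\neq0.
\end{cases}$$
We compare these values lexicographically. Equal ranks mean equal instructions, so this is a well-defined total comparison. Rescaling preserves supports and multiplies each $\Pi^v$ by a positive constant. So the comparison is scale invariant. We prove two claims by backward induction on the length of $h$.

{\it Claim 1. For $S\in\cB(\cC_h)$, the point $f_h(S)$ is the unique maximizer of $U_h$ on $S$.}

Let $x=f_h(S)$, $v=I(h,\supp S)$ and $y\in S\sm\{x\}$. Since $\supp v\subseteq\supp x\subseteq\supp S$, condition (\ref{single}) gives $I(h,\supp x)=v$. Let $v'=I(h,\supp y)$. If $v'\neq v$, then $v\to v'$ and $y$ has a lower rank. If $v'=v=0$, then $x=0$ and $\chi(y)<\chi(x)$. If $v'=v\neq0$, then either $\Pi^v(y)<\Pi^v(x)$, or $y\in a^v(S)+r^v(S)$. In the latter case the induction hypothesis applies to $r^v(S)$.

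{\it Claim 2. The function $U_h$ attains a maximum on every nonempty compact set $K$ of points with supports in $\cC_h$.}

Let $v$ be the instruction of highest rank among the points of $K$, and let $K_v$ be the set of points of $K$ with that instruction. If $v=0$, then $U_h$ takes at most two values on $K_v$ and we are done.

Otherwise $\Pi^v$ is positive on $K_v$. Suppose points $x^m\in K_v$ converge to $x$ and $\Pi^v(x)>0$. Then $\supp v\subseteq\supp x\subseteq\supp x^m$ for large $m$, so $x\in K_v$ by (\ref{single}). It follows that the maximizers of $\Pi^v$ on $K_v$ form a nonempty compact set. Its image under $x\mapsto x_{N\sm\supp v}$ is compact and consists of points with supports in $\cC_{hv}$. The induction hypothesis applies to this image, proving the claim.

We now define the ordering. If the first instruction is zero, order $\R^N_+$ by $\chi$. Suppose it is a weight vector $w$. Put all points with $\Pi^w(x)=0$ in a bottom indifference class, and order the others lexicographically by
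$$\big(\Pi^w(x),\,U_w(x_{N\sm\supp w})\big).$$
In both cases the ordering is scale invariant, and by Claim 1 it satisfies (R3). By Claim 2 it has a best point in every set considered in (R4). Selecting all best points gives the required extension.

\vspace{0.1cm}
(R3)$\Rightarrow$(R1): A point revealed preferred to another is strictly better in the ordering, so there is no cycle.

\vspace{0.1cm}
(R4)$\Rightarrow$(R1): Let $\Phi$ be an extension. Suppose $x^l=f(S^l)$ and $x^{l+1}\in S^l\sm\{x^l\}$ for $l=1,\ldots,k$, with indices modulo $k$. The union $S$ of the sets $S^l$ is in the domain of $\Phi$, and $\Phi(S)$ meets some $S^l$. By Axiom \ref{iia}, $x^l\in\Phi(S)$. Since $x^l\in S^{l-1}$, the same axiom gives $x^l\in\Phi(S^{l-1})=\{x^{l-1}\}$, a contradiction.

\vspace{0.1cm}
Finally, let $n\leq3$. The priority graph at the empty history has one vertex. At any other history $h$, the members of $\cC_h$ are subsets of a set of at most two players. An arc arising from a set $B$ with $|B|\leq1$ ends at the zero vector, which lies on no cycle. All other arcs arise from the one possible set with two elements, so they have the same tail. Hence there is no cycle. For $n\geq4$, Example \ref{cycle} violates (R1). \qed

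\vspace{0.3cm}\noi{\bf Proof of Proposition \ref{nash}} Let $g$ have the four properties and let $f$ be its restriction to the regular problems. By Theorem \ref{main} and Corollary \ref{props}(iii), $f$ is generated by a scheme of the stated kind. Individual rationality and IIA give $g(S)=g(S\cap\R^N_+)$. The point $f(S^+)$ is Pareto optimal in $S^+$, so it belongs to $S\cap\R^N_+$. IIA then gives $g(S\cap\R^N_+)=f(S^+)$.

Conversely, let $f$ be as stated and put $g(S)=f(S^+)$. As before, $g(S)\in S\cap\R^N_+$. Any point of $S$ that dominates $g(S)$ would lie in $S^+$, so $g$ is Pareto optimal. It is scale covariant because $(cS)^+=cS^+$. If $g(S)\in T\subseteq S$, then $f(S^+)\in T^+\subseteq S^+$, so $g(T)=g(S)$. \qed

\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{0.1cm}

Aizerman MA, Malishevski AV (1981) General theory of best variants choice: Some aspects. {\it IEEE Transactions on Automatic Control} 26:1030--1040.

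Arrow KJ (1959) Rational choice functions and orderings. {\it Economica} 26:121--127.

de Koster R, Peters H, Tijs SH, Wakker P (1983) Risk sensitivity, independence of irrelevant alternatives and continuity of bargaining solutions. {\it Mathematical Social Sciences} 4:295--300.

Harsanyi JC, Selten R (1972) A generalized Nash solution for two-person bargaining games with incomplete information. {\it Management Science} 18:80--106.

Kalai E (1977a) Nonsymmetric Nash solutions and replications of 2-person bargaining. {\it International Journal of Game Theory} 6:129--133.

Kalai E (1977b) Proportional solutions to bargaining situations: Interpersonal utility comparisons. {\it Econometrica} 45:1623--1630.

Kalai E, Smorodinsky M (1975) Other solutions to Nash's bargaining problem. {\it Econometrica} 43:513--518.

Nash JF (1950) The bargaining problem. {\it Econometrica} 18:155--162.

Peters H (1992) {\it Axiomatic Bargaining Game Theory.} Kluwer Academic Publishers.

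Peters H, Tijs S, de Koster R (1983) Solutions and multisolutions for bargaining games. {\it Methods of Operations Research} 46:465--476.

Peters H, Vermeulen D (2012) WPO, COV and IIA bargaining solutions for non-convex bargaining problems. {\it International Journal of Game Theory} 41:851--884.

Peters H, Wakker P (1991) Independence of irrelevant alternatives and revealed group preferences. {\it Econometrica} 59:1787--1801.

Qin C-Z, Tan G, Wong ACL (2023) On iterated Nash bargaining solutions. {\it The B.E. Journal of Theoretical Economics}, doi:10.1515/bejte-2022-0095.

Roth AE (1979) {\it Axiomatic Models of Bargaining.} Springer.

\end{document}
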